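# Approximation of backward stochastic differential equations using quantum least squares: a classification of the tractable drivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cost of solving a backward stochastic differential equation whose driver $f(z)$ has at most quadratic growth and whose bounded terminal condition is a function of $n$ Brownian increments, accessible through evaluations. We prove that a quantum computer solves this problem at polynomial cost if and only if $f$ is a polynomial of degree at most two. For these drivers, convex or not, we reduce the equation to one weighted least-squares problem and reach accuracy $\varepsilon$ with an optimal $O(1/\varepsilon)$ evaluations. This number does not depend on $n$ or on the dimension, and the number of gates is polynomial. For every other driver, quantum algorithms need $n^{\Omega(\log\log(1/\varepsilon))}$ evaluations. Classical randomized algorithms need that many for every quadratic driver to which the Cole–Hopf transformation does not apply. This yields a superpolynomial quantum speedup for stochastic control with quadratic cost and for exponential utility pricing in incomplete markets.

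**Keywords:** backward stochastic differential equations; curse of dimensionality; least squares; quadratic drivers; quantum algorithms; query complexity

## 1. Introduction

### 1.1. Setting

Let $W$ be a $q$-dimensional Brownian motion on $[0,1]$ with its augmented filtration $(\mathcal F_t)$, and let $\Delta W_i=W_{i/n}-W_{(i-1)/n}$. We consider the backward stochastic differential equation (BSDE)

$$
Y_t=\xi+\int_t^1 f(Z_s)\,ds-\int_t^1 Z_s\cdot dW_s,\qquad \xi=\Phi(\Delta W_1,\dots,\Delta W_n). \tag{1.1}
$$

The driver $f$ is known and the bounded function $\Phi$ can be evaluated. The task is to compute $Y_0$ to accuracy $\varepsilon$. This form of $\xi$ covers discretely monitored payoffs, bounded functionals of an Euler scheme, and discrete running costs that do not involve $(Y,Z)$.

Gobet and Turkedjiev [8] approximate BSDEs by Malliavin weights and least-squares regressions, with quadratic drivers among their applications. The cost of their scheme is polynomial in the number of dates, but its exponent grows with the dimension of the Markov state. In (1.1) that state is the vector of past increments, of dimension up to $nq$. We ask for which drivers this curse of dimensionality can be removed by any method, classical or quantum.

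### 1.2. Contributions

We answer this question for all drivers $f(z)$ that satisfy the usual local Lipschitz condition of quadratic BSDEs. The table gives the number of evaluations of $\Phi$ when $|\Phi|\le1$. The lower bounds hold for each small $\varepsilon$ and all large $n$.

| Driver | Classical randomized | Quantum |
|---|---|---|
| $b\cdot z+\frac a2\lvert z\rvert^2$ | $O(\varepsilon^{-2})$, by Cole–Hopf | $O(\varepsilon^{-1})$ |
| other polynomials of degree two | $\ge n^{\frac1{50}\log\log(1/\varepsilon)}$ | $O(\varepsilon^{-1})$ |
| all remaining drivers | $\ge n^{\frac1{50}\log\log(1/\varepsilon)}$ | $\ge n^{\frac1{50}\log\log(1/\varepsilon)}$ |

The main results are the two lower entries of the last column (Theorems 3.5 and 4.1). The classical bound in the middle row comes from the same construction as the quantum one, and it shows that the speedup is superpolynomial.

The upper bound rests on a doubling of the noise, which splits any quadratic driver into two Cole–Hopf drivers of opposite signs. After discretization, $e^{Y_0}$ is the value of a single linear least-squares problem, and a quantum computer can reflect in the relevant subspace at low cost. The quantum lower bound rests on an invariance principle: with few queries to noisy data, a quantum algorithm learns only the first two moments of $Z$.

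On the classical side, multilevel Picard schemes [10] remove the curse of dimensionality for some Markovian equations. Beretti et al. [3] recently obtained the cost $O(d^2\varepsilon^{-7})$ for semilinear heat equations with gradient-dependent nonlinearities. This corresponds to $n=1$ and a fixed Lipschitz constant for $\Phi$. Theorem 4.1 shows that a polynomial bound cannot persist as the number of dates grows.

On the quantum side, quadratic speedups are known for expectations [19] and for a fixed number of nested expectations [21]. Jin and Liu [13] treat convex Hamilton–Jacobi equations through the Cole–Hopf transformation and an entropy-penalized version of it. Here the nesting depth is unbounded, the diffusion is prescribed, and the Hamiltonian may be indefinite. We know of no earlier classification of drivers by quantum cost.

Several ingredients are borrowed.

- Proposition 3.3 is a discrete form of the link between mean-variance hedging and stochastic Riccati equations [17]. It is also the series-parallel law for conductances.
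- Quantum algorithms for effective resistances go back to [11, 12], and [1] obtains the dependence $1/\varepsilon$. Our phase estimation is a self-contained variant, and identity (3.3) is a transduction in the sense of [2].
- Superpolynomial separations by recursion appear in [4] and, for NAND trees, in [22].
- Lemma 4.5 combines Lindeberg's replacement method with the purification of a random oracle used in [23].

The results have three limitations. The driver does not depend on $y$. The lower bounds concern algorithms that access $\Phi$ by evaluations. Our polynomial bound on the number of gates has a high degree, and we make no claim of practical efficiency.

### 1.3. Notation used throughout the paper

- $|\cdot|$ is the Euclidean norm, $\|A\|$ the operator norm, and $\|\cdot\|_p$ the $L^p$-norm.
- $\mathcal E(\xi)$ is the value $Y_0$ associated with the terminal condition $\xi$.
- For a process $Z$ on $[0,h]$, $\|Z\|_*^2=\sup_S\big\|\mathbb E[\int_S^h|Z_s|^2ds\mid\mathcal F_S]\big\|_\infty$, where $S$ ranges over stopping times.
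- $C$ is a constant that may change from line to line. It is absolute in Section 2.2, Section 3 and the Appendix. Elsewhere it depends only on $f$.

### 1.4. Assumptions

The first two assumptions are always in force. The third is used where stated.

**(A$_f$)** $f(0)=0$ and $|f(z)-f(z')|\le L(1+|z|+|z'|)|z-z'|$.

**(A$_\xi$)** $\Phi$ belongs to the class $\mathcal D(n,R,\Lambda)$ of functions with $|\Phi|\le R$ and $|\Phi(x)-\Phi(x')|\le\Lambda\max_i|x_i-x_i'|$. Here $R\ge1$ and $\Lambda\ge2$.

**(A$_Q$)** $f(z)=b\cdot z+\frac12z\cdot Az$, with $A$ symmetric.

A *query* returns $\Phi(x)$ at a dyadic point $x$ to a requested precision. Quantum algorithms may query in superposition, through the usual reversible oracle. An *$\varepsilon$-algorithm* for a class returns, for each $\Phi$ in the class, a number within $\varepsilon$ of $Y_0$ with probability at least $2/3$. Queries are counted in the worst case.

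*Comments.* The condition $f(0)=0$ is a normalization. Assumption (A$_Q$) covers linear control of the drift with quadratic cost ($A\ge0$) and the corresponding zero-sum games ($A$ indefinite). It also covers exponential utility pricing, where $A$ is a multiple of the projection on the untraded directions [9].

Under (A$_Q$), Girsanov's theorem removes $b$ at the price of shifting every argument of $\Phi$ by $b/n$. This shift preserves $\mathcal D(n,R,\Lambda)$. Multiplying $(Y,Z,\xi)$ by a constant reduces the problem to $\|A\|\le1$.

## 2. Stability

### 2.1. Small terminal conditions

For bounded $\xi$, equation (1.1) has a unique solution with $Y$ bounded and $\|Z\|_*<\infty$, and the comparison theorem holds [5, 16]. In particular,

$$
\mathcal E(0)=0,\qquad \mathcal E(\xi+a)=\mathcal E(\xi)+a\quad(a\in\mathbb R),\qquad |\mathcal E(\xi)-\mathcal E(\xi')|\le\|\xi-\xi'\|_\infty. \tag{2.1}
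$$

Uniqueness gives the dynamic programming principle. The variable $Y_{i/n}$ is obtained by freezing the first $i$ increments and applying $\mathcal E$ to the remaining ones, and $Y_0=\mathcal E(Y_{i/n})$.

**Lemma 2.1.** *There is $\rho_0>0$, depending only on $L$, such that the following holds for $\rho\le\rho_0$ and $h\le\rho^2$.*

(i) *If $\xi$ is $\mathcal F_h$-measurable and $|\xi|\le\rho$, then $\|Z\|_*\le2\rho$ and $|\mathcal E(\xi)-\mathbb E\xi|\le C\rho^2$.*

(ii) *If $(Y,Z)$ and $(Y',Z')$ solve the equation on $[0,h]$ and $\|Z\|_*,\|Z'\|_*\le2\rho$, then*

$$
|Y_0-Y_0'-\mathbb E[Y_h-Y'_h]|\le C\rho\,\|Y_h-Y'_h\|_2 .
$$

*Proof.* (i) We have $|Y|\le\rho$ and $|f(z)|\le\frac L2(1+3|z|^2)$. Itô's formula for $Y^2$ gives

$$
\|Z\|_*^2\le\rho^2+L\rho h+3L\rho\|Z\|_*^2 .
$$

The first claim follows when $L\rho\le1/6$. The second follows from $|Y_0-\mathbb E\xi|\le\mathbb E\int_0^h|f(Z_s)|ds$.

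(ii) Write $f(Z)-f(Z')=\beta\cdot(Z-Z')$ with $|\beta|\le L(1+|Z|+|Z'|)$, so that $\|\beta\|_*\le5L\rho$. Let $\Gamma$ be the stochastic exponential of $\int\beta\cdot dW$. The Cauchy–Schwarz and John–Nirenberg inequalities [14, Theorem 2.2] give

$$
\mathbb E\Gamma_h^2\le\Big(\mathbb E\,e^{6\int_0^h|\beta|^2ds}\Big)^{1/2}\le(1-6\|\beta\|_*^2)^{-1/2}.
$$

Hence $\|\Gamma_h-1\|_2\le C\rho$. Both $\Gamma$ and $Y-Y'$ have square integrable suprema, so the local martingale $\Gamma(Y-Y')$ is a martingale. Thus $Y_0-Y_0'=\mathbb E[\Gamma_h(Y_h-Y_h')]$, which proves the claim. ∎

### 2.2. Uniform bounds on derivatives

Assume (A$_Q$) with $b=0$ and $\|A\|\le1$. For $g\in C_b^\infty(\mathbb R^q)$, the function $v(t,x)=\mathcal E(g(x+W_t))$ is the smooth solution, with bounded derivatives, of

$$
\partial_tv=\mathcal Gv:=\tfrac12\Delta v+\tfrac12\nabla v\cdot A\nabla v,\qquad v(0,\cdot)=g .
$$

The next lemma is proved in Appendix A.1.

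**Lemma 2.2.** *Let $|g|\le R$ and $\mu_t=e^{2R}t^{-1/2}$. For $1\le k\le4$, every $k$-th derivative of $v(t,\cdot)$ along unit vectors is bounded by $C\mu_t^k$. Moreover, $|\partial_t^2v|\le Cq^2\mu_t^4$.*

## 3. Quantum least-squares scheme

In this section (A$_Q$) holds with $\|A\|\le1$. We shift $\Phi$ so that $b=0$.

### 3.1. Preliminaries

**Definition 3.1 (Tree value).** Give $\{\pm1\}^N$ the uniform measure, and let $\mathbb E_i$ denote conditioning on the first $i$ coordinates. For a function $F$ on $\{\pm1\}^N$ and signs $\gamma_1,\dots,\gamma_N\in\{\pm1\}$, put

$$
\bar Y_N=F,\qquad \bar Y_{i-1}=\gamma_i\log\mathbb E_{i-1}\big[e^{\gamma_i\bar Y_i}\big].
$$

The *tree value* of $F$ is $\bar Y_0$. It is monotone in $F$ and commutes with the addition of constants, so it is $1$-Lipschitz for the supremum norm.

Let $\sigma_1,\dots,\sigma_q$ be the columns of $((I+A)/2)^{1/2}$, and let $\sigma_{q+1},\dots,\sigma_{2q}$ be those of $((I-A)/2)^{1/2}$. Then

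$$
\sum_{j\le2q}\sigma_j\sigma_j^\top=I,\qquad \sum_{j\le q}\sigma_j\sigma_j^\top-\sum_{j>q}\sigma_j\sigma_j^\top=A. \tag{3.1}
$$

This is the doubling of the noise. It leads to the following discretization, proved in Appendix A.2.

**Proposition 3.2.** *Let $\varepsilon\le1/2$ and $\ell=\log(16nq\Lambda^2/\varepsilon^2)$. There are an integer $N\le Cn^3q^5\ell^3e^{12R}\varepsilon^{-2}$, signs $\gamma_j$, dyadic vectors $d_j\in\mathbb R^q$, and a partition of $\{1,\dots,N\}$ into consecutive intervals $J_1,\dots,J_n$, such that for every $\Phi\in\mathcal D(n,R,\Lambda)$ the tree value of*

$$
F(s)=\Phi\Big(\sum_{j\in J_1}s_jd_j,\ \dots,\ \sum_{j\in J_n}s_jd_j\Big)
$$

*is within $\varepsilon$ of $Y_0$. These objects can be computed in time polynomial in $N$ and in the description length of $A$.*

Let $\mathcal H=L^2(\{\pm1\}^N;\mathbb C)$. Let $\mathcal H_\pm$ be the span of the Walsh functions $\prod_{i\in S}s_i$ with $S\neq\emptyset$ and $\gamma_{\max S}=\pm1$. Equivalently, $\mathcal H_\pm$ is spanned by the martingale increments at the steps of sign $\pm1$. We have the orthogonal decomposition $\mathcal H=\mathbb C\mathbf 1\oplus\mathcal H_+\oplus\mathcal H_-$.

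**Proposition 3.3 (Least-squares representation).** *Let $|F|\le R$, $c=e^F$ and $c_0=e^{\bar Y_0}$. There is a real $X\in\mathbf 1+\mathcal H_-$ such that $cX\in c_0\mathbf 1+\mathcal H_+$. Consequently,*

$$
c_0=\mathbb E[cX^2]=\min_{X'\in\mathbf 1+\mathcal H_-}\mathbb E\big[c|X'|^2\big],\qquad \|X\|_2^2+\|cX\|_2^2\le2e^Rc_0. \tag{3.2}
$$

*Proof.* Set $X_0=1$. Put $X_i=X_{i-1}$ if $\gamma_i=1$, and $X_i=X_{i-1}e^{\bar Y_{i-1}-\bar Y_i}$ if $\gamma_i=-1$. By Definition 3.1, both $X_i$ and $e^{\bar Y_i}X_i$ are martingales. The first moves only when $\gamma_i=-1$, and the second only when $\gamma_i=1$. So $X=X_N$ has the first property.

By orthogonality, $\mathbb E[cXX']=c_0$ for every $X'\in\mathbf 1+\mathcal H_-$. These are the normal equations of the least-squares problem, and they give the two equalities. The inequality follows from $e^{-R}\le c\le e^R$. ∎

### 3.2. Algorithm

The algorithm compares $\bar Y_0$ with a threshold $y\in[-R,R]$ at a resolution $w\in(0,R]$. Put $\lambda=e^y$ and $\kappa=10e^{R/2}/\cosh(w/2)\ge10$. For real $r$, define

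$$
\alpha(r)=\lambda^{-1/2}\Big(\kappa(\lambda+r)+\frac{\mathrm i}{2\kappa}(\lambda-r)\Big).
$$

Adjoin to $\mathcal H$ an orthogonal unit vector $\mathbf e$, and write $(1+\mathrm ir)\mathbf 1+\alpha(r)\mathbf e=a_0+ra_1$. A direct computation gives $\langle a_0,a_1\rangle=\kappa^2-1/(4\kappa^2)$ and $|\det(a_0,a_1)|\ge\sqrt2$.

The Gram matrix of $(a_0,a_1)$ is therefore real. Hence there is a unique unitary $U_0$ of $\operatorname{span}(\mathbf 1,\mathbf e)$ that maps $a_0$ and $a_1$ to their complex conjugates. We use two further unitaries of $\mathcal H\oplus\mathbb C\mathbf e$:

- $D$ multiplies by $(1+\mathrm ic)/(1-\mathrm ic)$ on $\mathcal H$ and fixes $\mathbf e$.
- $U_1$ acts as $U_0$ on $\operatorname{span}(\mathbf 1,\mathbf e)$, as $+1$ on $\mathcal H_-$, and as $-1$ on $\mathcal H_+$.

Set $U=U_1D$.

**Definition 3.4 (Quantum least-squares algorithm).**

1. Build $F$ by Proposition 3.2 with accuracy $\varepsilon/4$. Round the shift $b/n$ and the values of $\Phi$, and clip to $[-R,R]$, so that $F$ changes by at most $\varepsilon/4$. From now on, $F$ is the rounded function.
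2. The procedure $\mathrm{Test}(y,w)$ runs phase estimation [6] for $U$ on the state $\mathbf e$, with accuracy $we^{-R}/800$ and failure probability $1/8$. It returns the sign of the estimated phase in $(-\pi,\pi]$.
3. Start from the interval $[-R,R]$. While its length exceeds $\varepsilon$, let $y$ be its midpoint and $w$ one sixth of its length, and take a majority vote of runs of $\mathrm{Test}(y,w)$. Discard the lowest third of the interval if the vote is $+$, and the highest third otherwise. The $j$-th stage from the end uses $Cj$ runs.
4. Return the midpoint of the final interval.

### 3.3. Main result: Error and cost

**Theorem 3.5.** *Assume (A$_Q$) with $\|A\|\le1$, and let $\varepsilon\le1/2$.*

(i) *Definition 3.4 is a quantum $\varepsilon$-algorithm for $\mathcal D(n,R,\Lambda)$ that makes at most $Ce^R/\varepsilon$ queries. Its number of gates is bounded by an absolute polynomial in $n$, $q$, $\log\Lambda$, $e^R$, $1/\varepsilon$ and the description length of $(A,b)$.*

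(ii) *The number of queries is optimal. If $n=q=1$, $f(z)=z^2/2$, $\varepsilon\le1/10$ and $\Lambda\ge Ce^{3R}/\varepsilon$, then every quantum $\varepsilon$-algorithm makes at least $C^{-1}e^R/\varepsilon$ queries.*

*Discussion.* In the worst case, a general quadratic BSDE thus needs no more quantum queries than the single expectation $\log\mathbb Ee^\xi$. No smallness or convexity is required. The constant $\Lambda$ enters only through its logarithm, so the exponential Lipschitz constants of Euler schemes are harmless.

The same algorithm computes $Y_{i/n}$ for any given past. By Lemma 2.2, difference quotients then give the coordinates of $Z_{i/n}$, for $i<n$, at polynomial cost.

### 3.4. Proof of Theorem 3.5

Part (ii) is proved in Appendix A.3. We prove (i).

*Step 1: an almost invariant vector.* Suppose that $|\bar Y_0-y|\ge w$. Write $\alpha=\alpha(c_0)$ and take $X$ from Proposition 3.3. Then

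$$
D\big((1-\mathrm ic)X+\alpha\mathbf e\big)=\big[(1+\mathrm ic_0)\mathbf 1+\alpha\mathbf e\big]+(X-\mathbf 1)+\mathrm i(cX-c_0\mathbf 1).
$$

The three terms lie in $\operatorname{span}(\mathbf 1,\mathbf e)$, $\mathcal H_-$ and $\mathcal H_+$, respectively. Applying $U_1$ gives $(1-\mathrm ic)X+\bar\alpha\mathbf e$. With $\psi=(1-\mathrm ic)X/\alpha$ and $e^{\mathrm i\theta}=\bar\alpha/\alpha$, we obtain

$$
U(\mathbf e+\psi)=e^{\mathrm i\theta}\mathbf e+\psi,\qquad \tan\frac\theta2=\frac1{2\kappa^2}\tanh\frac{\bar Y_0-y}2. \tag{3.3}
$$

Thus $\theta$ has the sign of $\bar Y_0-y$, and

$$
\frac{w}{400e^R}\le\frac{\sinh w}{400e^R}\le|\theta|\le\frac1{100}.
$$

Moreover, $|\alpha|^2\ge4\kappa^2c_0\cosh^2((\bar Y_0-y)/2)\ge400e^Rc_0$. By (3.2), $\|\psi\|^2\le1/200$.

*Step 2: correctness of the test.* Identity (3.3) reads $(U-e^{\mathrm i\theta})\mathbf e=-(U-I)\psi$. Let $\Pi$ be the spectral projection of $U$ on the eigenvalues $\zeta$ with $|\zeta-e^{\mathrm i\theta}|\ge\frac14|1-e^{\mathrm i\theta}|$. For these eigenvalues, $|\zeta-1|\le5|\zeta-e^{\mathrm i\theta}|$. Hence

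$$
\|\Pi\mathbf e\|^2\le25\|\psi\|^2\le1/8.
$$

All other eigenvalues have a phase within $\pi|\theta|/8$ of $\theta$, and the accuracy of the phase estimation is at most $|\theta|/2$. So the test returns the sign of $\bar Y_0-y$ with probability at least $3/4$. It uses $O(e^R/w)$ controlled applications of $U$.

*Step 3: the search.* If $|\bar Y_0-y|<w$, either vote keeps $\bar Y_0$ in the interval. Otherwise, by Step 2, the $j$-th stage from the end loses $\bar Y_0$ with probability at most $2^{-j}/10$. So the output is within $\varepsilon/2$ of $\bar Y_0$, and hence within $\varepsilon$ of $Y_0$, with probability at least $9/10$.

At that stage $w\ge(3/2)^{j-1}\varepsilon/6$. The total number of applications of $U$ is at most

$$
C\sum_{j\ge1}j\,(2/3)^j\,e^R/\varepsilon\le Ce^R/\varepsilon .
$$

*Step 4: implementation.* We encode $\mathcal H\oplus\mathbb C\mathbf e$ in $N+1$ qubits. To apply $D$, we compute the arguments of $\Phi$, make a query, apply the phase and uncompute. This takes two queries.

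The Hadamard transform maps Walsh functions to basis states. In that basis, $U_1$ consists of a sign determined by $\gamma_{\max S}$ and of the two-level unitary $U_0$. Both $D$ and $U_1$ can thus be implemented to accuracy $C^{-1}\varepsilon e^{-R}$ with polynomially many gates. The accumulated implementation error is then at most $1/10$ in probability. ∎

## 4. Complexity analysis

### 4.1. Main result: Lower bounds

**Theorem 4.1.** *Consider either of the following cases.*

(i) *The driver is not a polynomial of degree at most two, and the algorithms are quantum.*

(ii) *The driver satisfies (A$_Q$), $A$ is not a multiple of the identity, and the algorithms are classical and randomized.*

*Then for every $\varepsilon\le\varepsilon_0(f)$ and every $n\ge n_0(f,\varepsilon)$, each $\varepsilon$-algorithm for $\mathcal D(n,1,n^4)$ makes at least $n^{\frac1{50}\log\log(1/\varepsilon)}$ queries.*

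Say that $f$ has *polynomial cost* if, for some $p$, the class $\mathcal D(n,1,\Lambda)$ admits $\varepsilon$-algorithms with at most $(n\Lambda/\varepsilon)^p$ queries for all $n$, $\Lambda$ and $\varepsilon\le1/2$.

**Corollary 4.2 (Classification).** *A driver has polynomial quantum cost if and only if it satisfies (A$_Q$). It has polynomial classical cost if and only if, in addition, $A$ is a multiple of the identity.*

*Proof.* Theorem 3.5 gives the quantum upper bound. If $A=aI$, then after removing $b$ we have $Y_0=a^{-1}\log\mathbb Ee^{a\xi}$, or $Y_0=\mathbb E\xi$ when $a=0$. Plain Monte Carlo then applies. In all other cases, fix $\varepsilon$ with $\log\log(1/\varepsilon)>250p$ and let $n\to\infty$ in Theorem 4.1. A quantum lower bound is also a classical one. ∎

*Discussion.* The quadratic driver $z_1^2-z_2^2$ is tractable on a quantum computer, whereas the Lipschitz driver $|z|$ is not. Under (ii), for every $p$ there is a fixed accuracy at which classical algorithms need $n^p$ queries. At that accuracy, Theorem 3.5 uses $O(1)$ queries and $O(n^C)$ gates, with $C$ independent of $p$.

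### 4.2. Preliminary results

A *partial Boolean function* is a map $G$ from a subset of $\{\pm1\}^I$ to $\{\pm1\}$. Write $\mathsf Q(G)$ and $\mathsf R(G)$ for its quantum and randomized query complexities with error $1/3$. The composition $G\circ G'$ applies $G'$ to disjoint groups of bits and $G$ to the results, and is defined when all these evaluations are. For all partial Boolean functions,

$$
\mathsf Q(G\circ G')\ge C^{-1}\,\mathsf Q(G)\,\mathsf Q(G'),\qquad \mathsf R(G\circ G')\ge C^{-1}\,\mathsf R(G)\sqrt{\mathsf R(G')}, \tag{4.1}
$$

with an absolute constant $C$. The first inequality is from [18] and [15, Appendix A], and the second is from [7].

In case (i), $f$ and the monomials of degree at most two are linearly independent. So some finitely supported signed measure annihilates these monomials but not $f$. Its normalized positive and negative parts are probability measures $\pi_0,\pi_1$ with the same first and second moments. We label them so that $g_\nu:=\int f\,d\pi_\nu$ satisfies $g_0<g_1$.

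In case (ii), we shift and rotate the increments so that $b=0$ and $A$ is diagonal. We label two coordinates by $0$ and $1$ so that $A_{00}<A_{11}$, and we put $g_\nu=A_{\nu\nu}/2$.

**Definition 4.3 (Block of amplitude $\delta$).** Let $\tau=\delta^{5/2}$, $m=\lfloor\tau n\rfloor$ and $B=\lceil\delta^{-2}\rceil$. A block maps $m+1$ increments $x_1,\dots,x_{m+1}$ to an address $\iota=(u,l)$ in a finite set $I$, where $u=(u_1,\dots,u_m)$.

Divide $\mathbb R$ into $B$ intervals of equal $\mathcal N(0,1/n)$-probability. Then $l$ is the index of the interval that contains the first coordinate of $x_{m+1}$. The labels $u_j$, and a hidden random function $M$ that depends on a hypothesis $\nu\in\{0,1\}$, are defined as follows.

- In case (i), $u_j$ is obtained by rounding each coordinate of $x_j$ to the nearest point of $n^{-2}\mathbb Z\cap[-n^{-2/5},n^{-2/5}]$. We draw $z_1,\dots,z_m$ independently from $\pi_\nu$ and put $M(u)=\sum_jz_j\cdot u_j$.
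- In case (ii), $u_j=(u_j^0,u_j^1)$ is the pair of signs of the coordinates $0$ and $1$ of $x_j$. We draw an independent uniform sign $\varsigma(u_{<j})$ for each prefix $u_{<j}=(u_1,\dots,u_{j-1})$ and put $M(u)=n^{-1/2}\sum_j\varsigma(u_{<j})\,u_j^\nu$.

Given $M$, we draw independent bits $\omega_{u,l}\in\{\pm1\}$ with means $\sin(2M(u)/\delta)$. For any $\omega\in\{\pm1\}^I$, the *value* of the block is

$$
V(\omega)=\mathcal E\big(\tfrac\delta2\,\omega_{\iota(\Delta W_1,\dots,\Delta W_{m+1})}\big)\in[-\delta/2,\delta/2].
$$

We write $\mathbf E_\nu$ for the expectation over all sources of randomness under hypothesis $\nu$. The next two lemmas show that the hypotheses give different values, but that few queries cannot tell them apart.

**Lemma 4.4.** *There is $\delta_0(f)\in(0,\min(1,\rho_0)]$ such that, for each $\delta\le\delta_0$ and all large $n$, $\mathbf E_1V-\mathbf E_0V\ge4\delta^3$.*

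*Proof.* We first describe a reference solution $(Y^*,Z^*)$ on $[0,m/n]$, with terminal value $\xi^*$, for fixed hidden variables. Here $M$ is evaluated at the labels of the Brownian increments.

In case (i), take $\xi^*=\sum_jz_j\cdot\Delta W_j$ and $Z^*=z_j$ on the $j$-th step. Then $Y_0^*=\frac1n\sum_jf(z_j)$ and $\|Z^*\|_*\le C\sqrt\tau$.

In case (ii), take $\xi^*=M$. On each step the terminal value depends on the coordinate $\nu$ only. With $a=A_{\nu\nu}$, the Cole–Hopf formula gives $Y_0^*=m\,a^{-1}\log\cosh(an^{-1/2})$, read as $0$ if $a=0$. Lemma 2.1(i), applied to each step with $\rho=n^{-1/2}$, gives $\|Z^*\|_*^2\le4\tau$.

In both cases, $\mathbb E\xi^*=0$, $\|\xi^*\|_6\le C\sqrt\tau$ and, for small $\delta$, $\|Z^*\|_*\le2\delta$. As $n\to\infty$:

- $\mathbf E_\nu Y_0^*\to\tau g_\nu$;
- $M-\xi^*\to0$ in $L^2$;
- $M$ converges in law to a Gaussian variable whose law does not depend on $\nu$.

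In case (i), the last point uses the equality of the second moments of $\pi_0$ and $\pi_1$.

Let $\zeta$ be the solution of the block's BSDE at time $m/n$. It is a function of the $B$ bits $\omega_{u,\cdot}$ only. By Lemma 2.1(i), it differs from $\delta/2$ times their average by at most $C\delta^2$. Since $B\ge\delta^{-2}$ and $|\frac\delta2\sin(2x/\delta)-x|\le|x|^3/\delta^2$, we get

$$
\big(\mathbf E_\nu|\zeta-\xi^*|^2\big)^{1/2}\le C\delta^2+C\tau^{3/2}\delta^{-2}+o(1)\le C\delta^{7/4}+o(1).
$$

Apply Lemma 2.1(ii) with $\rho=\delta$ and average over the hidden variables and the bits. This gives

$$
|\mathbf E_\nu V-\tau g_\nu-\mathbf E_\nu\zeta|\le C\delta^{11/4}+o(1).
$$

Next, $\mathbf E_\nu\zeta=\mathbf E_\nu r_n(\sin(2M/\delta))$, where $r_n(s)$ is the mean of $\zeta$ for independent bits of mean $s$. The function $r_n$ does not depend on $\nu$, is bounded by $\delta$, and is $B\delta$-Lipschitz, uniformly in $n$. Hence $\mathbf E_1\zeta-\mathbf E_0\zeta\to0$. Therefore

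$$
\mathbf E_1V-\mathbf E_0V\ge(g_1-g_0)\delta^{5/2}-C\delta^{11/4}-o(1),
$$

which proves the lemma. ∎

**Lemma 4.5.** *Fix $\delta$. Consider algorithms that make $Q\le n^{1/16}$ queries to $\omega$ and return a number $\hat v\in[-1,1]$, quantum in case (i) and classical in case (ii). Then $\mathbf E_1\hat v-\mathbf E_0\hat v\to0$ as $n\to\infty$, uniformly over these algorithms.*

*Proof in case (i).* Given $M$, the bit at the address $i=(u,l)$ equals $+1$ with probability $\sin^2\theta_i$, where $\theta_i=\pi/4+M(u)/\delta$. Let $p(\theta)$ be the expected output for an arbitrary vector of angles $\theta\in\mathbb R^I$.

Replace each random bit by a qubit in the state $e^{\theta_i\mathsf J_i}|0\rangle$, where $\mathsf J_i$ is the generator of plane rotations on that qubit. Let a query be the operator $O=\sum_i|i\rangle\langle i|\otimes\mathrm{CNOT}_i$, in which qubit $i$ controls the answer register. These qubits act only as controls, so $p(\theta)$ is unchanged.

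Conjugate the whole computation by $\bigotimes_ie^{\theta_i\mathsf J_i}$. The initial state no longer depends on $\theta$. The algorithm's own operations and its measurement are unaffected. Each query becomes $S^{-1}OS$, where

$$
S=\sum_i|i\rangle\langle i|\otimes e^{\theta_i\mathsf J_i}.
$$

So $p(\theta)$ is a matrix element of a product of contractions, and $\theta$ enters only through $4Q$ factors $S^{\pm1}$. Along a direction $\phi$, the $k$-th derivative of such a factor has norm at most $\|\phi\|_\infty^k$. Leibniz's rule gives

$$
|\partial_\phi^3p(\theta)|\le(4Q\|\phi\|_\infty)^3. \tag{4.2}
$$

Now change the law of $z_j$ from $\pi_0$ to $\pi_1$, one index at a time. The contribution of $z_j$ to $\theta$ is the vector $(z_j\cdot u_j/\delta)_{(u,l)}$. It is linear in $z_j$ and bounded by $Cn^{-2/5}/\delta$. In the Taylor expansion of $p$, the terms of order at most two have the same expectation under both laws. By (4.2), the total change is at most

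$$
Cm\,Q^3n^{-6/5}\delta^{-3}\le C\delta^{-3}n^{-1/80}.
$$

*Proof in case (ii).* We may assume that no address is queried twice, and we sample the signs when they are first needed. When a query $u$ is the first to pass through a prefix $u_{<j}$, draw a fresh uniform sign $\varsigma'(u_{<j})$ and set $\varsigma(u_{<j})=\varsigma'(u_{<j})u_j^\nu$. This produces the correct law.

Put $M'(u)=n^{-1/2}\sum_j\varsigma'(u_{<j})$. For a queried $u$, the $j$-th terms of $M(u)$ and $M'(u)$ can differ only if $u_{<j}$ is a branching point of the tree spanned by the queries so far. There are fewer than $Q$ such points, so $|M(u)-M'(u)|\le2Qn^{-1/2}$.

Consider the reference experiment in which the answers have means $\sin(2M'(u)/\delta)$. It does not depend on $\nu$. Under either hypothesis, we can couple it with the true experiment so that all answers agree with probability at least $1-2Q^2n^{-1/2}/\delta$. This probability tends to one. ∎

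To iterate the construction, we need blocks whose two possible values are known very precisely.

**Lemma 4.6.** *Let $\delta\le\delta_0$ and $0<\eta\le\delta^3/4$. For all large $n$ there are $v_-,v_+\in\eta\mathbb Z$ with $\delta^3\le v_+-v_-\le\delta$ such that the partial Boolean function*

$$
G(\omega)=\pm1\quad\text{if}\quad|V(\omega)-v_\pm|\le\eta
$$

*satisfies $\mathsf Q(G)\ge n^{1/17}$ in case (i), and $\mathsf R(G)\ge n^{1/17}$ in case (ii).*

*Proof.* Suppose that this fails for arbitrarily large $n$. Consider the pairs of points of $\eta\mathbb Z\cap[-\delta/2,\delta/2]$ at distance at least $\delta^3$. For each pair, run an algorithm with fewer than $n^{1/17}$ queries that chooses between the two points. Return a point $\hat v$ that wins all its contests, or $0$ if there is none.

Some grid point $v^*$ is within $\eta$ of $V(\omega)$. Repeat each contest a number of times that depends only on $\delta$ and $\eta$, so that $v^*$ wins all its contests with probability at least $1-\delta^3/4$. On this event $|\hat v-v^*|<\delta^3$, since otherwise $\hat v$ would have lost to $v^*$.

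Hence, for every $\omega$, the mean of $\hat v$ is within $\frac32\delta^3$ of $V(\omega)$. Lemma 4.4 gives $\mathbf E_1\hat v-\mathbf E_0\hat v\ge\delta^3$. For large $n$, the total number of queries is at most $n^{1/16}$. This contradicts Lemma 4.5. ∎

### 4.3. Proof of Theorem 4.1

*Step 1: parameters.* Let $k$ be the largest integer such that $\delta=(2k)^{-2}$ satisfies $\delta^{3^k}>4\varepsilon$. For small $\varepsilon$ we have $k\ge\frac34\log\log(1/\varepsilon)$ and $\delta\le\delta_0$. Put $\eta=\delta^{3^k}/(8k)$ and $\delta_1=\delta$.

For $j=1,\dots,k$, apply Lemma 4.6 to the block of amplitude $\delta_j$. It gives values $v_\pm^j$ and a function $G_j$, and we put $\delta_{j+1}=v_+^j-v_-^j$. By induction,

$$
\delta^{3^j}\le\delta_{j+1}\le\delta ,
$$

so the lemma applies at each stage. The amplitudes lie in a finite set that does not depend on $n$. One threshold for $n$ therefore serves for all stages.

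*Step 2: nesting.* Place the blocks one after another in time, in the order $k,k-1,\dots,1$. For large $n$ they occupy an interval of length at most $2k\delta^{5/2}=\delta^2$. Let $I_j$ be the address set of block $j$ and $\iota_j$ its address. For $\omega\in\{\pm1\}^{I_k\times\dots\times I_1}$, put

$$
\xi_\omega=\tfrac\delta2\,\omega_{\iota_k,\dots,\iota_1},\qquad G=G_k\circ\dots\circ G_1,\qquad o_j=\sum_{i\le j}\frac{v_+^i+v_-^i}2 .
$$

Let $\omega$ be in the domain of $G$. We claim that the solution at the start of block $j$ is within $j\eta$ of

$$
o_j+\frac{\delta_{j+1}}2\,(G_j\circ\dots\circ G_1)(\omega_{\iota_k,\dots,\iota_{j+1},\cdot}).
$$

For $j=1$, this is the definition of $G_1$. If it holds for $j$, then the terminal condition of block $j+1$ is within $j\eta$ of $o_j$ plus $\delta_{j+1}/2$ times a bit. These bits form a string in the domain of $G_{j+1}$. Dynamic programming and (2.1) give the claim for $j+1$. In particular,

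$$
\Big|\mathcal E(\xi_\omega)-o_k-\frac{\delta_{k+1}}2G(\omega)\Big|\le k\eta. \tag{4.3}
$$

*Step 3: Lipschitz regularization.* The address is constant on the cells cut out by a family of hyperplanes orthogonal to the coordinate axes. For large $n$ there are at most $3n^{8/5}$ of them per coordinate. Let $\chi(x)$ be the minimum of $1$ and $n^4$ times the distance from $x$ to these hyperplanes. Define

$$
\Phi_\omega(x)=\tfrac\delta2\,\chi(x)\,\omega_{\iota_k(x),\dots,\iota_1(x)}.
$$

This function belongs to $\mathcal D(n,1,n^4)$. It agrees with $\xi_\omega$ outside an event of probability at most $Cn\cdot n^{8/5}\cdot n^{-4}\cdot n^{1/2}$, which tends to zero. By Lemma 2.1 with $\rho=\delta$, the two BSDE values differ by at most $\eta$ for large $n$, uniformly in $\omega$.

*Step 4: final estimates.* We have $\varepsilon+(k+1)\eta<\delta^{3^k}/2\le\delta_{k+1}/2$. By (4.3) and Step 3, an $\varepsilon$-algorithm applied to $\Phi_\omega$ determines $G(\omega)$ with probability at least $2/3$.

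A query to $\Phi_\omega$ can be simulated by one classical query, or two quantum queries, to $\omega$. Applying (4.1) repeatedly, with the new factor always on the inside, gives

$$
\mathsf Q(G)\ge C^{-k}n^{k/17}\ \text{ in case (i)},\qquad \mathsf R(G)\ge C^{-k}n^{k/34}\ \text{ in case (ii)}.
$$

For large $n$, the algorithm therefore makes at least $n^{k/35}\ge n^{\frac1{50}\log\log(1/\varepsilon)}$ queries. ∎

## Appendix

### A.1. Proof of Lemma 2.2

The gradient bound follows from Bernstein's method. Let $\mathcal L=\partial_t-\frac12\Delta-A\nabla v\cdot\nabla$. Since $\mathcal L\partial_jv=0$, we have $\mathcal L|\nabla v|^2\le0$. Also

$$
\mathcal Le^{2v}=-e^{2v}\big(\nabla v\cdot A\nabla v+2|\nabla v|^2\big)\le-e^{-2R}|\nabla v|^2 .
$$

Hence $\mathcal L(t|\nabla v|^2+e^{2R+2v})\le0$. The maximum principle gives $|\nabla v|\le\mu_t$.

Let $m_k(t)$ be the supremum of the $k$-th derivatives along unit vectors, and argue by induction on $k$. Fix $t$ and write $\mu=\mu_t$. Put $h=(10\mu)^{-2}\le t/2$ and $t_0=t-h$.

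Let $P_r$ be the heat semigroup. For a unit vector $a$, the Malliavin weight $a\cdot W_r/r$ gives $\|\partial_aP_r\varphi\|_\infty\le r^{-1/2}\|\varphi\|_\infty$. Differentiate Duhamel's formula $k$ times, placing one derivative on $P_r$. For $0<r\le h$,

$$
m_k(t_0+r)\le\frac{C\mu^{k-1}}{\sqrt r}+\int_0^r\frac{\sqrt2\,\mu\,m_k(t_0+r')+C\mu^{k+1}}{\sqrt{r-r'}}\,dr' .
$$

The finite quantity $\Theta=\sup_{r\le h}\sqrt r\,m_k(t_0+r)$ thus satisfies $\Theta\le C\mu^{k-1}+\frac{\sqrt2\pi}{10}\Theta$. This gives $m_k(t)\le C\mu^k$.

The last bound follows from $\partial_t^2v=\frac12\Delta\mathcal Gv+A\nabla v\cdot\nabla\mathcal Gv$. ∎

### A.2. Proof of Proposition 3.2

*Reduction to one interval.* The value $Y_0$ is obtained by applying the map $g\mapsto\mathcal E(g(W_{1/n}))$ successively in the variables $x_n,\dots,x_1$. By (2.1), every intermediate function is bounded by $R$ and $\Lambda$-Lipschitz. The tree operations are $1$-Lipschitz for the supremum norm. It therefore suffices to approximate this map to accuracy $\varepsilon/n$, uniformly over such $g$. By mollification we may take $g\in C_b^\infty$.

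*One step.* For a sign $\gamma$ and a vector $d$, put

$$
T_{\gamma,d}\varphi(x)=\gamma\log\frac{e^{\gamma\varphi(x+d)}+e^{\gamma\varphi(x-d)}}2
=\frac{\varphi(x+d)+\varphi(x-d)}2+\gamma\log\cosh\frac{\varphi(x+d)-\varphi(x-d)}2 .
$$

Let $\varphi=v(t,\cdot)$ and $\vartheta=\mu_t\sqrt h\le1$. For $j\le2q$, choose a dyadic vector $d_j$ with $|d_j-\sqrt h\sigma_j|\le\vartheta\sqrt h$. Let $\gamma_j=1$ for $j\le q$ and $\gamma_j=-1$ for $j>q$. Taylor's formula and Lemma 2.2 give

$$
T_{\gamma_j,d_j}\varphi=\varphi+h\mathcal G_j\varphi+O(\vartheta^3),\qquad \mathcal G_j\varphi=\tfrac12\partial_{\sigma_j}^2\varphi+\tfrac{\gamma_j}2(\partial_{\sigma_j}\varphi)^2 .
$$

Each function $h\mathcal G_j\varphi$ varies by $O(\vartheta^3)$ over a distance $2\sqrt h$. So, if $\psi$ is a sum of at most $2q$ of these functions, monotonicity gives

$$
T_{\gamma_j,d_j}(\varphi+\psi)=T_{\gamma_j,d_j}\varphi+\psi+O(q\vartheta^3).
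$$

By (3.1), $\sum_j\mathcal G_j=\mathcal G$. Induction on $j$ and the bound on $\partial_t^2v$ now yield

$$
\big\|T_{\gamma_1,d_1}\cdots T_{\gamma_{2q},d_{2q}}v(t,\cdot)-v(t+h,\cdot)\big\|_\infty\le Cq^2\vartheta^3. \tag{A.1}
$$

*The time grid.* As in [8, Section 3.5], we refine the grid near the terminal date. Here the refinement is geometric. Put

$$
K=\lceil2\ell e^{4R}\vartheta^{-2}\rceil,\qquad t_i=\frac1n\big(1+\vartheta^2e^{-4R}\big)^{i-K},\quad 0\le i\le K.
$$

Every step has the same value of $\vartheta$, and $t_0\le\varepsilon^2/(16n^2q\Lambda^2)$. Since $|\nabla v|\le\Lambda$, Duhamel's formula gives

$$
\|v(t_0,\cdot)-g\|_\infty\le\Lambda\sqrt{qt_0}+\Lambda^2t_0/2\le\varepsilon/(2n).
$$

Apply the $K$ steps to $g$ and evaluate at the origin. The errors (A.1) add up to at most $C\ell q^2e^{4R}\vartheta$. This is at most $\varepsilon/(2n)$ for $\vartheta=\varepsilon/(Cn\ell q^2e^{4R})$.

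The composition over the $n$ intervals is a tree value of the stated form, with $N=2qnK$. The vectors $d_j$ need only $O(\ell+R)$ binary digits, and the square roots in (3.1) can be computed to that precision in polynomial time. ∎

### A.3. Proof of Theorem 3.5(ii)

Here $Y_0=\log\mathbb Ee^{\Phi(W_1)}$. Let $\beta(x)=\min(1,4x,4-4x)$ on $[0,1]$, and put

$$
a=\int_0^1\big(e^{2R\beta(x)}-1\big)dx\ge\frac{e^{2R}-1}2\ge3,\qquad k=\lceil1/\varepsilon\rceil,\qquad K=\lceil ak\rceil .
$$

Let $\mathcal N$ be the standard normal distribution function. For $\omega\in\{0,1\}^K$, define

$$
\Phi(x)=-R+2R\,\omega_j\,\beta(K\mathcal N(x)-j+1)\quad\text{when } j-1\le K\mathcal N(x)<j .
$$

This function is bounded by $R$, and its Lipschitz constant is at most $4RK\le Ce^{3R}/\varepsilon$. If $|\omega|$ is the number of ones in $\omega$, then $e^{Y_0}=e^{-R}(1+a|\omega|/K)$. The values of $Y_0$ for $|\omega|=k$ and $|\omega|=k+8$ differ by at least $\log(1+3/k)>2\varepsilon$.

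By [20], distinguishing these two weights takes $\Omega(\sqrt{k(K-k)})$ quantum queries. This is $\Omega(e^R/\varepsilon)$. ∎
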